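# A Short Proof that Interacting Hopf Algebras Present Linear Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, Sobociński and Zanasi proved that the theory $\mathbb{IH}_R$ of interacting Hopf algebras over a principal ideal domain $R$ presents the PROP of linear relations over the field of fractions of $R$. We give a short direct proof, valid for every integral domain. Once denominators are admitted, the theory is generated by matrices, an integral and a cointegral. One calculation with each of the last two identifies the circuits without inputs with subspaces.

## 1. Introduction

We give an elementary proof that the equations of interacting Hopf algebras are complete for linear relations. Its core consists of two short calculations, Lemmas 4.2 and 4.3.

The PROP $\mathbb{IH}_R$ describes circuits that add, copy and scale values, together with the mirror images of these operations. Each circuit $n\to m$ denotes a subspace of $k^n\times k^m$, where $k$ is the field of fractions of $R$. The main theorem of Bonchi, Sobociński and Zanasi [1] states that, for a principal ideal domain $R$, this interpretation is an isomorphism onto the PROP $\mathbb{SV}_k$ of linear relations. To prove it, they extend Lack's composition of PROPs [2] and axiomatise spans of $R$-matrices by a diagrammatic kernel computation based on Hermite normal form. They then transfer the result to cospans and compare two pushouts of PROPs.

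Our proof instead establishes the two bijections
$$
\mathbb{IH}_R[n,m]\;\cong\;\mathbb{IH}_R[0,n+m]\;\cong\;\{\text{subspaces of }k^{n+m}\}.
$$
The first is the usual bending of wires. For the second, we pass to fractions at the outset, so that every matrix over $k$ is a circuit. Only two further generators are then needed: $u$, which emits an arbitrary value, and $z$, which tests a value for zero. Feeding a matrix with copies of $u$ gives a circuit that depends only on the column space, because $u$ absorbs whatever is added to it. Circuits of this form are closed under $z$, by a single pivot step.

The argument uses no distributive laws, pullbacks, pushouts, echelon forms or spider theorem, and it never decomposes a matrix into elementary ones. Beyond basic linear algebra, the only imported fact is the matrix notation for arrows between biproducts. Principality plays no role, so the theorem holds over any integral domain.

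**Related work.** Baez and Erbele [3] independently presented linear relations over a field, by rewriting diagrams to a standard form using row reduction. Fong and Zanasi [4] generalised the pushout description of $\mathbb{SV}_k$. Their theorem supplies equations indexed by pullback and pushout squares, which must still be derived from the axioms of $\mathbb{IH}_R$. Paixão, Rufino and Sobociński [5] develop the theory from higher-level inequational axioms.

The closest argument is Kissinger's completeness proof for the phase-free ZX-calculus [6, §3], which corresponds to $R=\mathbb{F}_2$. We share its outline: bend all wires into outputs, reach a form given by a spanning set, and show that the choice of spanning set is immaterial. There, the last two steps use a terminating rewrite strategy on graphs of spiders and a diagrammatic simulation of elementary operations. The same encoding of subspaces appears in Stein, Zanasi, Piedeleu and Samuelson [7], who build on the completeness theorem. Our contribution is to reduce each of these two steps to one calculation, uniformly in $R$.

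The derived laws that we use are known. Two of them say that $u$ and $z$ are an integral and a cointegral, whose link with Frobenius structure goes back to Larson and Sweedler [8]; see [9] for a diagrammatic account. Lemma 4.2 imitates the classical proof that a compact group has only one invariant probability measure, in which two candidates are convolved and each absorbs the other.

**Synopsis.** Section 2 recalls the axioms and their interpretation. Section 3 turns $k$-matrices into circuits. Section 4 classifies the circuits without inputs, and Section 5 deduces the theorem. Section 6 gives an example. The appendix derives from the axioms the six laws used along the way.

## 2. Background

**Notation.** Throughout, $R$ is a commutative integral domain and $k$ is its field of fractions. We write $\mathbb{C}[n,m]$ for the set of arrows $n\to m$ of $\mathbb{C}$. To agree with matrix multiplication, $gf$ means first $f$, then $g$. Composition binds more tightly than the monoidal product $\oplus$. We write $\mathrm{id}$ for $\mathrm{id}_1$ and $\sigma\colon 2\to2$ for the symmetry.

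### 2.1. PROPs

A PROP is a strict symmetric monoidal category whose monoid of objects is $(\mathbb{N},+)$. A PROP morphism is a strict symmetric monoidal functor that fixes the objects. In any PROP, $a\oplus b=ab=b\oplus a$ whenever $a\colon0\to m$ and $b\colon n\to0$.

For a semiring $E$, the PROP $\mathsf{Mat}\,E$ has the $m\times n$ matrices as arrows $n\to m$, with block diagonal sum as $\oplus$. The PROP $\mathbb{SV}_k$ has the subspaces of $k^n\times k^m$ as arrows $n\to m$, with relational composition and direct sum.

### 2.2. The Axioms

The PROP $\mathbb{HA}_R$ has the following generators:

- addition $\mu\colon2\to1$ and zero $\eta\colon0\to1$, drawn white in [1];
- copying $\delta\colon1\to2$ and discarding $\varepsilon\colon1\to0$, drawn black in [1];
- a scalar $\bar r\colon1\to1$ for each $r\in R$.

Its equations, numbered (A1)–(A18) in [1], are
$$
\mu(\eta\oplus\mathrm{id})=\mathrm{id},\qquad \mu\sigma=\mu,\qquad \mu(\mu\oplus\mathrm{id})=\mu(\mathrm{id}\oplus\mu),\tag{H1}
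$$
$$
(\varepsilon\oplus\mathrm{id})\delta=\mathrm{id},\qquad \sigma\delta=\delta,\qquad (\delta\oplus\mathrm{id})\delta=(\mathrm{id}\oplus\delta)\delta,\tag{H2}
$$
$$
\delta\mu=(\mu\oplus\mu)(\mathrm{id}\oplus\sigma\oplus\mathrm{id})(\delta\oplus\delta),\quad \varepsilon\mu=\varepsilon\oplus\varepsilon,\quad \delta\eta=\eta\oplus\eta,\quad \varepsilon\eta=\mathrm{id}_0,\tag{H3}
$$
$$
\bar r\mu=\mu(\bar r\oplus\bar r),\qquad \bar r\eta=\eta,\qquad \delta\bar r=(\bar r\oplus\bar r)\delta,\qquad \varepsilon\bar r=\varepsilon,\tag{H4}
$$
$$
\bar1=\mathrm{id},\qquad \overline{rt}=\bar r\,\bar t,\qquad \bar0=\eta\varepsilon,\qquad \overline{r+t}=\mu(\bar r\oplus\bar t)\delta.\tag{H5}
$$

For each generator $g\colon n\to m$, introduce a mirror image $g^\star\colon m\to n$. Extend $\star$ to an involution on terms that reverses composition and preserves $\oplus$, identities and $\sigma$. Put
$$
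u=\varepsilon^\star\colon0\to1,\qquad z=\eta^\star\colon1\to0,\qquad s=\overline{-1}.
$$

**Definition 2.1** ([1]). The PROP $\mathbb{IH}_R$ is generated by the generators of $\mathbb{HA}_R$ and their mirror images. Its equations are (H1)–(H5), their mirror images, and the following, where $l\in R$ is non-zero.
$$
\begin{aligned}
&\text{(I1)}\quad \bar l^{\,\star}\bar l=\mathrm{id}
&&\text{(I2)}\quad \bar l\,\bar l^{\,\star}=\mathrm{id}\\
&\text{(I3)}\quad (\mu\oplus\mathrm{id})(\mathrm{id}\oplus\mu^\star)=\mu^\star\mu=(\mathrm{id}\oplus\mu)(\mu^\star\oplus\mathrm{id})\\
&\text{(I4)}\quad (\delta^\star\oplus\mathrm{id})(\mathrm{id}\oplus\delta)=\delta\delta^\star=(\mathrm{id}\oplus\delta^\star)(\delta\oplus\mathrm{id})\\
&\text{(I5)}\quad \mu^\star\eta=(s\oplus\mathrm{id})\delta u
&&\text{(I6)}\quad z\mu=\varepsilon\delta^\star(s^\star\oplus\mathrm{id})\\
&\text{(I7)}\quad \mu\mu^\star=\mathrm{id}
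&&\text{(I8)}\quad \delta^\star\delta=\mathrm{id}
\end{aligned}
$$

Since $ss=\mathrm{id}$, (I1) gives $s^\star=s$. By commutativity, it does not matter which wire carries $s$ in (I5) and (I6). The set of axioms is closed under $\star$, so the mirror image of a derivable equation is derivable.

We call the arrows of $\mathbb{IH}_R$ *circuits*, and those with domain $0$ *states*. A subscript $n$ on $\mu,\eta,\delta,\varepsilon$ or $u$ denotes the operation performed wire by wire on bundles of $n$ wires. For instance, $u_n=u^{\oplus n}$, and $\mu_n\colon n+n\to n$ adds input $i$ to input $n+i$.

### 2.3. The Interpretation

Associate matrices with the generators of $\mathbb{HA}_R$ as follows:
$$
\mu:\begin{pmatrix}1&1\end{pmatrix},\qquad \eta:(\;)_{1\times0},\qquad \delta:\begin{pmatrix}1\\1\end{pmatrix},\qquad \varepsilon:(\;)_{0\times1},\qquad \bar r:(r).\tag{1}
$$
Let $[\![g]\!]$ be the graph over $k$ of the matrix of $g$, and let $[\![g^\star]\!]$ be the converse relation.

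This assignment respects the axioms. Equations (H1)–(H5) are identities between linear maps, and their mirror images follow by taking converses. Equations (I1) and (I2) hold because $l$ is invertible in $k$. Every term in (I3) denotes $x_1+x_2=y_1+y_2$, and every term in (I4) denotes $x_1=x_2=y_1=y_2$. Both sides of (I5) and of (I6) say that two values sum to zero. Finally, (I7) and (I8) say that addition is surjective and copying is injective. We obtain a PROP morphism
$$
[\![-]\!]\colon\mathbb{IH}_R\to\mathbb{SV}_k .
$$

## 3. Hopf Algebras: Matrices of Fractions

It is well known that (H1)–(H5) support matrix algebra over $R$; see [1, 3, 10]. In the presence of (I1) and (I2), the usual argument gives matrix algebra over $k$.

**Proposition 3.1.** *There is a PROP morphism $M\colon\mathsf{Mat}\,k\to\mathbb{IH}_R$ that sends each matrix in (1) to its generator, and $(1/l)$ to $\bar l^{\,\star}$ for non-zero $l\in R$. For every matrix $A$, the relation $[\![M(A)]\!]$ is the graph of $A$.*

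*Proof.* Call a circuit $f\colon n\to m$ a *homomorphism* if
$$
f\mu_n=\mu_m(f\oplus f),\qquad f\eta_n=\eta_m,\qquad \delta_mf=(f\oplus f)\delta_n,\qquad \varepsilon_mf=\varepsilon_n .
$$
The homomorphisms form a sub-PROP $\mathbb{B}$, which contains the generators of $\mathbb{HA}_R$ by (H1)–(H4). If a homomorphism is invertible as a circuit, its inverse is again a homomorphism.

In $\mathbb{B}$, the object $0$ is terminal and $m+m'$ is a product, with projections $\pi=\mathrm{id}_m\oplus\varepsilon_{m'}$ and $\pi'=\varepsilon_m\oplus\mathrm{id}_{m'}$, as observed by Fox [11]. Indeed, $(f\oplus g)\delta_n$ has components $f$ and $g$, and any $h\colon n\to m+m'$ in $\mathbb{B}$ is determined by its components:
$$
h=(\pi\oplus\pi')\delta_{m+m'}h=(\pi h\oplus\pi'h)\delta_n .
$$
Dually, $0$ is initial and $\oplus$ is a coproduct, with injections built from $\eta$. Since $\varepsilon\eta=\mathrm{id}_0$, the projections $\pi_i\colon n\to1$ and injections $\iota_j\colon1\to n$ satisfy $\pi_i\iota_i=\mathrm{id}$, and $\pi_i\iota_j=\eta\varepsilon$ for $i\ne j$. Thus $n$ is the biproduct of $n$ copies of $1$.

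Arrows between biproducts correspond to matrices of components, and compose by matrix multiplication [12, §2.2]. Here this means that $E=\mathbb{B}[1,1]$ is a semiring under composition, with sum $\mu(f\oplus g)\delta$ and zero $\eta\varepsilon$, and that $f\mapsto(\pi_if\iota_j)_{i,j}$ is an isomorphism of PROPs $\mathbb{B}\cong\mathsf{Mat}\,E$.

By (H5), $r\mapsto\bar r$ is a semiring morphism $R\to E$. By (I1) and (I2), it sends each non-zero $l$ to a unit with inverse $\bar l^{\,\star}$. The scalars and these inverses all commute, so $r/l\mapsto\bar r\,\bar l^{\,\star}$ is a well-defined semiring morphism $k\to E$. Applying it to entries gives
$$
M\colon\mathsf{Mat}\,k\to\mathsf{Mat}\,E\cong\mathbb{B}\subseteq\mathbb{IH}_R,
$$
with the stated values. The last assertion holds for the matrices in (1) and for the matrices $(1/l)$. These generate $\mathsf{Mat}\,k$, since any matrix acts by copying, scaling and adding. ∎

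From now on we write $A$ for the circuit $M(A)$. Every identity between $k$-matrices may therefore be used as an equation of circuits.

## 4. Interacting Hopf Algebras I: States as Column Spaces

This section proves the theorem for states.

**Proposition 4.1.** *For each $n$, the interpretation is a bijection from $\mathbb{IH}_R[0,n]$ to the set of subspaces of $k^n$.*

We use the following laws, each derived in a line or two in the appendix. The first two eliminate $\mu^\star$ and $\delta^\star$, and the others govern $u$ and $z$.
$$
\begin{aligned}
&\text{(L1)}\quad \mu^\star=\begin{pmatrix}1&-1\\0&1\end{pmatrix}(\mathrm{id}\oplus u)
&\qquad&\text{(L2)}\quad \delta^\star=(\mathrm{id}\oplus z)\begin{pmatrix}1&0\\-1&1\end{pmatrix}\\
&\text{(L3)}\quad \mu(u\oplus\mathrm{id})=u\varepsilon
&&\text{(L4)}\quad (z\oplus\mathrm{id})\delta=\eta z\\
&\text{(L5)}\quad \varepsilon u=z\eta=zu=\mathrm{id}_0
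\end{aligned}
$$

Call a state an *image* if it equals $Au_p$ for some $k$-matrix $A\colon p\to n$. By Proposition 3.1, $[\![Au_p]\!]$ is the column space of $A$. The first calculation shows that this space determines the circuit.

**Lemma 4.2.** *If $A\colon p\to n$ and $B\colon q\to n$ have the same column space, then $Au_p=Bu_q$.*

*Proof.* Write $B=AX$ for a $k$-matrix $X$. The juxtaposed matrix $(A\mid B)$ then equals $A\mu_p(\mathrm{id}_p\oplus X)$, so
$$
(A\mid B)u_{p+q}
=A\,\mu_p(u_p\oplus\mathrm{id}_p)\,Xu_q
\overset{\text{(L3)}}{=}Au_p\,\varepsilon_pXu_q
=Au_p\,\varepsilon_qu_q
\overset{\text{(L5)}}{=}Au_p .
$$
Exchanging $A$ and $B$ gives $(B\mid A)u_{p+q}=Bu_q$. The two left-hand sides agree, because permuting the outputs of $u_{p+q}$ leaves it unchanged, by naturality of the symmetry. ∎

The second calculation disposes of the zero test.

**Lemma 4.3.** *For every $k$-matrix $A\colon p\to1+n$, the state $(z\oplus\mathrm{id}_n)Au_p$ is an image.*

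*Proof.* If the first row of $A$ is zero, then $A=\eta\oplus B$ for a matrix $B$. The state is $z\eta\oplus Bu_p$, which equals $Bu_p$ by (L5).

Otherwise, the column space of $A$ contains a vector $\binom1v$ with $v\in k^n$. Subtracting a multiple of it from each column of $A$ clears the first row. Hence, for some $B\colon p\to n$, the matrix $A$ has the same column space as
$$
\begin{pmatrix}1&0\\v&B\end{pmatrix}=\bigl(\mathrm{id}\oplus(v\mid B)\bigr)(\delta\oplus\mathrm{id}_p).
$$
By Lemma 4.2, we may replace $A$ with this matrix. Therefore
$$
(z\oplus\mathrm{id}_n)Au_p
=(v\mid B)\bigl((z\oplus\mathrm{id})\delta u\oplus u_p\bigr)
\overset{\text{(L4),(L5)}}{=}(v\mid B)(\eta\oplus u_p)
=Bu_p .\qquad∎
$$

*Proof of Proposition 4.1.* Every generator of $\mathbb{IH}_R$ can be expressed using matrices, $u$ and $z$. For $\mu^\star$ and $\delta^\star$, this is (L1) and (L2). For the mirrored scalars, $\bar l^{\,\star}$ is the matrix $(1/l)$ when $l\neq0$, and $\bar0^\star=uz$ by the mirror image of (H5). The remaining generators are themselves matrices, $u$ or $z$. Since symmetries are matrices, every circuit is thus a composite of layers of three kinds:
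$$
\text{a matrix }C,\qquad u\oplus\mathrm{id}_n,\qquad z\oplus\mathrm{id}_n .
$$

Each layer takes images to images. For the first two kinds,
$$
C(Au_p)=(CA)u_p,\qquad (u\oplus\mathrm{id}_n)Au_p=(\mathrm{id}\oplus A)u_{1+p},
$$
and the third is Lemma 4.3. Since $\mathrm{id}_0$ is an image, induction on the number of layers shows that every state is an image.

The interpretation is therefore injective on states, by Lemma 4.2. It is surjective because every subspace of $k^n$ is a column space. ∎

## 5. Interacting Hopf Algebras II: Circuits as Linear Relations

**Theorem 5.1.** *Let $R$ be an integral domain, for instance a principal ideal domain, with field of fractions $k$. Then $[\![-]\!]\colon\mathbb{IH}_R\to\mathbb{SV}_k$ is an isomorphism of PROPs.*

*Proof.* Put $\cup_n=\delta_nu_n\colon0\to n+n$ and $\cap_n=\cup_n^\star$. Both denote the diagonal of $k^n\times k^n$. They satisfy the usual zigzag law, which is also derived in the appendix:
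$$
(\cap_n\oplus\mathrm{id}_n)(\mathrm{id}_n\oplus\cup_n)=\mathrm{id}_n .\tag{L6}
$$
For a circuit $c\colon n\to m$ and a state $d\colon0\to n+m$, define
$$
c^\sharp=(\mathrm{id}_n\oplus c)\cup_n\colon0\to n+m,\qquad
d^\flat=(\cap_n\oplus\mathrm{id}_m)(\mathrm{id}_n\oplus d)\colon n\to m .
$$
Then $(c^\sharp)^\flat=c$ by (L6). Moreover, $[\![c^\sharp]\!]=[\![c]\!]$ and $[\![d^\flat]\!]=[\![d]\!]$ as subspaces of $k^{n+m}$.

If $c_1,c_2\colon n\to m$ have the same interpretation, then $c_1^\sharp=c_2^\sharp$ by Proposition 4.1, and hence $c_1=c_2$. By the same proposition, every subspace of $k^{n+m}$ is denoted by some state $d$, and hence by the circuit $d^\flat$. The interpretation is thus faithful, full and the identity on objects. ∎

The two factorisations obtained in [1] follow from the theorem.

**Corollary 5.2.** *Every circuit $c$ can be written both as $BA^\star$ and as $D^\star C$, where $A,B,C,D$ are matrices over $R$.*

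*Proof.* The subspace $[\![c]\!]$ is the column space of some matrix $\binom AB$ and the kernel of some matrix $(C\mid -D)$. After clearing denominators, both have entries in $R$. The circuits $c$, $BA^\star$ and $D^\star C$ then have the same interpretation, so they are equal. ∎

**Remark 5.3.** The method of [1] also presents the PROPs of spans and of cospans of $R$-matrices, by two weaker theories. We neither use nor reprove those results. Non-zero scalars need not be invertible in those theories, so the passage to fractions in Proposition 3.1 is not available there.

## 6. Example: Solving an Equation over the Integers

Take $R=\mathbb{Z}$, and consider the state that chooses $x$ and $y$, tests whether $2x-3y=0$, and outputs $(x,y)$. In Lemma 4.3, take $\binom1v$ to be half of the first column. That lemma, followed by Lemma 4.2, gives
$$
(z\oplus\mathrm{id}_2)\begin{pmatrix}2&-3\\1&0\\0&1\end{pmatrix}u_2
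\;=\;\begin{pmatrix}0&3/2\\0&1\end{pmatrix}u_2
\;=\;\begin{pmatrix}3\\2\end{pmatrix}u .
$$
The fraction $3/2$ stands for the circuit $\bar3\,\bar2^\star$, so the whole calculation takes place in $\mathbb{IH}_{\mathbb{Z}}$. No Bézout identity for $2$ and $3$ is involved. The same steps work over $\mathbb{Z}[t]$ with $t$ in place of $3$, although the ideal $(2,t)$ is not principal.

## Appendix. Deriving the Six Laws

The derivations use only Definition 2.1 and Proposition 3.1. Unlabelled steps are matrix identities or laws of symmetric monoidal categories.

**(L1).** We have
$$
\mu^\star=\mu^\star\mu(\mathrm{id}\oplus\eta)
\overset{\text{(I3)}}{=}(\mu\oplus\mathrm{id})(\mathrm{id}\oplus\mu^\star\eta)
\overset{\text{(I5)}}{=}(\mu\oplus\mathrm{id})\bigl(\mathrm{id}\oplus(s\oplus\mathrm{id})\delta\bigr)(\mathrm{id}\oplus u).
$$
The first two factors on the right multiply to the matrix of $(x,y)\mapsto(x-y,\,y)$.

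**(L2).** Precomposing (I6) with $s\oplus\mathrm{id}$ and using (I1) gives $\varepsilon\delta^\star=z\mu(s\oplus\mathrm{id})$. Hence
$$
\delta^\star=(\mathrm{id}\oplus\varepsilon)\delta\delta^\star
\overset{\text{(I4)}}{=}(\mathrm{id}\oplus\varepsilon\delta^\star)(\delta\oplus\mathrm{id})
\overset{\text{(I6),(I1)}}{=}(\mathrm{id}\oplus z)\bigl(\mathrm{id}\oplus\mu(s\oplus\mathrm{id})\bigr)(\delta\oplus\mathrm{id}).
$$
The last two factors multiply to the matrix of $(x,y)\mapsto(x,\,y-x)$.

**(L3) and (L4).** These are the mirror images of
$$
(\varepsilon\oplus\mathrm{id})\mu^\star\overset{\text{(L1)}}{=}\begin{pmatrix}0&1\end{pmatrix}(\mathrm{id}\oplus u)=\varepsilon\oplus u=u\varepsilon,
$$
$$
\delta^\star(\eta\oplus\mathrm{id})\overset{\text{(L2)}}{=}(\mathrm{id}\oplus z)\begin{pmatrix}0\\1\end{pmatrix}=\eta\oplus z=\eta z .
$$

**(L5).** The equation $zu=\mathrm{id}_0$ is the mirror image of $\varepsilon\eta=\mathrm{id}_0$. Next,
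$$
\mathrm{id}\overset{\text{(I7)}}{=}\mu\mu^\star\overset{\text{(L1)}}{=}\begin{pmatrix}1&0\end{pmatrix}(\mathrm{id}\oplus u)=\mathrm{id}\oplus\varepsilon u,
$$
$$
\mathrm{id}\overset{\text{(I8)}}{=}\delta^\star\delta\overset{\text{(L2)}}{=}(\mathrm{id}\oplus z)\begin{pmatrix}1\\0\end{pmatrix}=\mathrm{id}\oplus z\eta .
$$
Precomposing with $\eta$ and postcomposing with $\varepsilon$ gives $\mathrm{id}_0=\varepsilon u$ and $\mathrm{id}_0=z\eta$.

**(L6).** The left-hand side consists of $n$ parallel copies of the case $n=1$. In that case,
$$
(\varepsilon\delta^\star\oplus\mathrm{id})(\mathrm{id}\oplus\delta u)
\overset{\text{(I4)}}{=}(\varepsilon\oplus\mathrm{id})\delta\;\delta^\star(\mathrm{id}\oplus u),
$$
which is $\mathrm{id}$ by (H2) and its mirror image. ∎
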